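# A short proof of the upper bound on the injectivity radius of the Stiefel manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Absil and Mataigne bounded the injectivity radius of the Stiefel manifold from above for each metric in the family of Hüper et al. (2021). We give a short, self-contained proof of their bound and of their theorem on conjugate points, treating all the metrics at once. Great circles, turned at a constant rate, form an explicit family of geodesics, and the conjugate times are zeros of a triangular $2\times2$ determinant. No quotient construction, general geodesic formula, or derivative of the matrix exponential in a noncommuting direction is needed.

**Key words.** Stiefel manifold, injectivity radius, conjugate points, closed geodesics, Berger sphere

**MSC codes.** 53C22, 53C30, 15B10

## 1. Introduction

The *injectivity radius* of a Riemannian manifold tells how far from their center normal coordinates remain valid. On the *Stiefel manifold* $\mathrm{St}(n,p)$, it depends on the choice of metric. Hüper et al. [7] introduced a family of metrics, indexed by $\beta>0$, that includes the canonical ($\beta=\frac12$) and Euclidean ($\beta=1$) metrics of [6]. For $2\le p\le n-2$, Absil and Mataigne [1] proved that

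$$
\mathrm{inj}_{\mathrm{St}_\beta(n,p)}\le\min\{\sqrt{2\beta}\,\pi,\ \pi,\ \sqrt2\,t_\beta\},
$$

where $t_\beta$ is the first positive zero of $\sin t+\frac{1-\beta}{\beta}\,t\cos t$.

Their proof derives the Riemannian exponential from a pseudo-Riemannian submersion, with a separate construction for $\beta=\frac12$. Three lemmas then evaluate derivatives of matrix exponentials by an integral formula. The conjugate points are verified in three cases, and Klingenberg's formula gives the bound. For the canonical metric, Stoye and Zimmermann [13] found the same conjugate point independently, by computing all Jacobi fields along a geodesic of $\mathrm{St}(4,2)$. Stoye et al. [12] later showed that the bound of [1] is attained for $\beta\in(0,\frac13]\cup[\frac23,1]$.

The proof given here writes down the geodesics near the relevant one as elementary functions. One integration by parts shows that a Euclidean geodesic becomes a geodesic of the $\beta$-metric when its frame is turned at a suitable constant rate. We apply this to the great circles of the unit sphere of $\mathbb C^2$, which sits inside $\mathrm{St}(n,p)$. The function that defines $t_\beta$ then appears by the product rule.

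The ingredients have antecedents. The metrics are Cheeger deformations [4], as Nguyen observed [9], and Lemma 4.1 is a form of the known description of their geodesics [7, 8]. The sphere we use is a Berger sphere. Its geodesics (5.1) and its conjugate times are classical [2, 3, 11]; see [10, §3] for a summary. The geodesic in Theorem 5.1 and the two loops in section 6 are those of [1]. Our contribution is the short route to the results of [1], and none of the results just cited is assumed.

Sections 2 and 3 fix the definitions. Section 4 proves the only lemma, which yields conjugate points in section 5 and geodesic loops in section 6. The bound follows in section 7.

## 2. The injectivity radius

Let $\mathcal M$ be a complete Riemannian manifold and $x\in\mathcal M$; see [5] for background. Geodesics are the critical points of the energy $\frac12\int\|\dot\gamma\|^2\,dt$ under compactly supported variations.

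The radius $\mathrm{inj}(x)$ is the supremum of those $r$ for which $\mathrm{Exp}_x$ maps the open ball of radius $r$ diffeomorphically onto its image, and $\mathrm{inj}_{\mathcal M}=\inf_x\mathrm{inj}(x)$. The point $\gamma(T)$ is *conjugate* to $x$ along $\gamma(t)=\mathrm{Exp}_x(t\xi)$ if $\mathrm{D}\mathrm{Exp}_x(T\xi)$ is singular. The *conjugate radius* $\mathrm{conj}(x)$ is the infimum of the norms of the critical points of $\mathrm{Exp}_x$.

Two facts follow directly from these definitions.

- **(a)** $\mathrm{inj}(x)\le\mathrm{conj}(x)$.
- **(b)** If $\gamma$ is nonconstant and has period $P$, then $\mathrm{inj}(x)$ is at most half the length $P\|\xi\|$. Indeed, $\mathrm{Exp}_x(\frac P2\xi)=\mathrm{Exp}_x(-\frac P2\xi)$.

## 3. Background on the Stiefel manifold

Let $\mathrm{St}(n,p)=\{X\in\mathbb R^{n\times p}\mid X^\top X=I_p\}$, and write $\langle Y,Z\rangle=\operatorname{trace}(Y^\top Z)$, with norm $\|\cdot\|_{\mathrm F}$. A matrix $\xi$ is tangent at $X$ when $X^\top\xi$ is skew-symmetric. In that case,

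$$
\langle XS,\xi\rangle=\langle S,X^\top\xi\rangle=0\qquad\text{for every symmetric }S.\tag{3.1}
$$

Write $\xi=XA+X_\perp H$ with $[X\ X_\perp]\in\mathrm O(n)$. The manifold $\mathrm{St}_\beta(n,p)$ carries the metric

$$
\|\xi\|_\beta^2=\beta\|A\|_{\mathrm F}^2+\|H\|_{\mathrm F}^2=\|\xi\|_{\mathrm F}^2-(1-\beta)\|X^\top\xi\|_{\mathrm F}^2.\tag{3.2}
$$

The maps $X\mapsto QX$, $Q\in\mathrm O(n)$, are isometries and act transitively. It therefore suffices to work at $E=\left[\begin{smallmatrix}I_p\\0\end{smallmatrix}\right]$, where $\xi=\left[\begin{smallmatrix}A\\H\end{smallmatrix}\right]$.

Throughout, we set

$$
k=\frac{1-\beta}{\beta},\qquad F(t)=\sin t+kt\cos t,
$$

so that $1+k=1/\beta$. Since $F'(0)>0$ and $F(\pi)F(2\pi)\le0$, the function $F$ has a first positive zero $t_\beta$.

## 4. A preparatory lemma

The hypothesis of the following lemma says that $U$ is a geodesic of the Euclidean metric.

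**Lemma 4.1.** *Let $U:\mathbb R\to\mathrm{St}(n,p)$ be a smooth curve with $\ddot U=US$, where $S(t)$ is symmetric, and let $B=U(0)^\top\dot U(0)$. Then $X(t)=U(t)e^{ktB}$ is a geodesic of $\mathrm{St}_\beta(n,p)$.*

*Proof.* The matrix $U^\top\dot U$ is skew-symmetric, while its derivative $\dot U^\top\dot U+S$ is symmetric. The derivative is therefore zero, and $U^\top\dot U=B$ for all $t$.

The matrix $R=e^{ktB}$ is orthogonal and commutes with $B$. From $\dot X=\dot UR+kXB$ we get

$$
X^\top\dot X=(1+k)B=B/\beta,\qquad \ddot X-2k\dot XB=X\,(R^\top SR-k^2B^2).
$$

Let $Y$ be a compactly supported tangent field along $X$. By (3.2) and the identity $(1-\beta)X^\top\dot X=kB$, the first variation of the energy along $Y$ is

$$
\int\Big(\langle\dot X,\dot Y\rangle-k\,\langle B,\ Y^\top\dot X+X^\top\dot Y\rangle\Big)\,dt=-\int\langle\ddot X-2k\dot XB,\ Y\rangle\,dt .
$$

Here we used $\langle B,Y^\top\dot X\rangle=-\langle\dot XB,Y\rangle$ and integrated by parts. The last integrand vanishes by (3.1), because $R^\top SR-k^2B^2$ is symmetric. ∎

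## 5. Conjugate points

Let $2\le p\le n-2$. Identify $x+iy\in\mathbb C$ with the real matrix $\left[\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right]$. This respects products and turns conjugation into transposition. Hence the affine map

$$
\Phi(z_1,z_2)=\begin{bmatrix}z_1&0\\0&I_{p-2}\\z_2&0\\0&0\end{bmatrix}\qquad(\text{row blocks of sizes }2,\ p-2,\ 2,\ n-p-2)
$$

sends the unit sphere of $\mathbb C^2$ into $\mathrm{St}(n,p)$.

For $|s|\le1$ and $\theta\in\mathbb R$, consider the great circle

$$
U(t)=\Phi\big(\cos t+is\sin t,\ \ e^{i\theta}\sqrt{1-s^2}\,\sin t\big).
$$

It satisfies $U(0)=E$, $\ddot U=-U\operatorname{diag}(I_2,0)$, and $B=\operatorname{diag}(is,0)$. By Lemma 4.1, $\gamma_{s,\theta}=\Phi\circ z_{s,\theta}$ is a geodesic of $\mathrm{St}_\beta(n,p)$, where

$$
z_{s,\theta}(t)=e^{ikst}\big(\cos t+is\sin t,\ \ e^{i\theta}\sqrt{1-s^2}\,\sin t\big).\tag{5.1}
$$

In its initial velocity $\xi_{s,\theta}=\left[\begin{smallmatrix}A\\H\end{smallmatrix}\right]$, the matrices $A$ and $H$ vanish outside their leading $2\times2$ blocks. These blocks are the two components of

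$$
\dot z_{s,\theta}(0)=\big(is/\beta,\ \ e^{i\theta}\sqrt{1-s^2}\big),\qquad\text{so}\qquad\|\xi_{s,\theta}\|_\beta^2=2(1+ks^2).\tag{5.2}
$$

**Theorem 5.1** ([1, Theorem 5.1]). *Let $2\le p\le n-2$ and $\beta>0$. Let $\gamma=\gamma_{0,0}$ be the geodesic from $E$ with $A=0$ and $H=\left[\begin{smallmatrix}I_2&0\\0&0\end{smallmatrix}\right]$, whose speed is $\sqrt2$. Both $\gamma(t_\beta)$ and $\gamma(\pi)$ are conjugate to $\gamma(0)$ along $\gamma$, and likewise for $Q\gamma$ with $Q\in\mathrm O(n)$. Hence*

$$
\mathrm{conj}_{\mathrm{St}_\beta(n,p)}\le\sqrt2\,\min\{t_\beta,\pi\}.
$$

*The minimum equals $t_\beta$ if $\beta\le1$ and $\pi$ if $\beta\ge1$.*

*Proof.* Fix $T>0$ and differentiate the identity $\mathrm{Exp}_E(T\xi_{s,\theta})=\Phi(z_{s,\theta}(T))$ at $s=\theta=0$. By (5.2), the vectors $\partial_s\xi$ and $\partial_\theta\xi$ have blocks $(i/\beta,0)$ and $(0,i)$, so they are linearly independent. By (5.1),

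$$
\partial_s z(T)=i\,\big(F(T),\ kT\sin T\big),\qquad \partial_\theta z(T)=i\,\big(0,\ \sin T\big).
$$

These two vectors are linearly dependent over $\mathbb R$ when $F(T)\sin T=0$. Thus $\mathrm{D}\mathrm{Exp}_E(T\xi_{0,0})$ is singular for $T=t_\beta$ and for $T=\pi$. The claim for $Q\gamma$ follows by isometry.

It remains to compare $t_\beta$ with $\pi$. If $\beta\le1$, then $F(\frac\pi2)>0\ge F(\pi)$, so $t_\beta\le\pi$. If $\beta\ge1$, then $k\le0$ and $F(t)=\frac1\beta\sin t-k\int_0^tu\sin u\,du$ is positive on $(0,\pi)$, so $t_\beta\ge\pi$. ∎

## 6. Geodesic loops

Taking $s=1$ in (5.1) gives the geodesic $\gamma_{1,0}(t)=\Phi(e^{it/\beta},0)$. It has period $2\pi\beta$ and, by (5.2), speed $\sqrt{2/\beta}$. Its length is therefore $2\pi\sqrt{2\beta}$.

Next, let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and let

$$
U(t)=\begin{bmatrix}e_1\cos t+e_n\sin t& e_2&\cdots&e_p\end{bmatrix}.
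$$

Then $\ddot U=-U\operatorname{diag}(1,0,\dots,0)$ and $B=0$, so Lemma 4.1 shows that $U$ itself is a geodesic. It has unit speed and period $2\pi$, hence length $2\pi$.

## 7. Upper bounds on the injectivity radius

**Theorem 7.1** ([1, Theorem 7.1]). *For all $2\le p\le n-2$ and all $\beta>0$,*

$$
\mathrm{inj}_{\mathrm{St}_\beta(n,p)}\le\min\{\sqrt{2\beta}\,\pi,\ \pi,\ \sqrt2\,t_\beta\}.\tag{7.1}
$$

*Proof.* Fact (b) of section 2, applied to the two periodic geodesics of section 6, gives the first two terms. Fact (a) and Theorem 5.1 give the third. ∎

For the canonical metric, (7.1) reads $\mathrm{inj}\le\sqrt2\,t_{1/2}\approx0.9133\,\pi$, where $t_{1/2}$ is the first positive solution of $\tan t=-t$. For the Euclidean metric, it reads $\mathrm{inj}\le\pi$.

The two loops of section 6 have at most $p+1$ nonzero rows. They therefore also give the bound $\min\{\sqrt{2\beta},1\}\,\pi$ stated in [1] for $p=n-1\ge2$.

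## 8. Concluding remarks

Formula (5.1) describes a whole family of geodesics, and so it gives slightly more than (7.1). For $|s|<1$, the endpoint $z_{s,\theta}(\pi)=(-e^{iks\pi},0)$ does not depend on $\theta$, although $\xi_{s,\theta}$ does. Hence $\mathrm{Exp}_E$ is not injective on the sphere of radius $\pi\sqrt{2(1+ks^2)}$. Letting $s\to1$, we obtain

$$
\mathrm{inj}_{\mathrm{St}_\beta(n,p)}\le\pi\sqrt{2/\beta}\qquad(2\le p\le n-2).
$$

For $\beta>2$, this is smaller than the right-hand side of (7.1), which then equals $\pi$. Equality in (7.1), conjectured in [1, §8], can thus hold only for $\beta\le2$. This focusing of geodesics is well known on Berger spheres, and we claim no priority for the observation. For lower bounds and further results on the injectivity radius, see [12].
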